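\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\D}{\overline{\mathbb{H}^2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal forcing in homotopic rotation sets\\ for higher genus surfaces}
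\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the speeds and periods forced by intersecting closed geodesics in the homotopical rotation set of a surface homeomorphism. Guih\'eneuf and Militon showed that such an intersection creates periodic orbits along positive words in the two loops involved. We prove that the time needed to travel along such a word is at most the rotation number of the same word in two circle homeomorphisms.\\
-- For two crossing geodesics, the optimal bound is the ziggurat of Calegari and Walker, for every word containing both letters and every pair of speeds.\\
-- For a geodesic with a self-intersection, the optimal bound solves a similar extremal problem on the circle.

In both cases, every period allowed by the bound is realised. We also give a negative answer to a question of Guih\'eneuf and Militon on non closed geodesics, together with a condition under which the answer is positive.
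\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Poincar\'e's rotation number tells which periods a circle homeomorphism has. Part of this survives on the two-torus, where the number becomes a set. The rotation set is convex \cite{MZ}, and every rational point of its interior comes from a periodic orbit of the smallest possible period \cite{Fr89}. From the speeds of a few orbits, one can thus read the speeds and the periods of many others.

On a surface of higher genus, the direction of a periodic orbit is a conjugacy class in a nonabelian group. Orbits whose directions cross are still known to force new directions. Here we find the optimal speeds and periods of the new orbits in the two basic configurations: two closed geodesics that cross, and one closed geodesic that crosses itself. The answer leads back to the circle, since it is given by rotation numbers of products of two circle homeomorphisms.

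\subsection*{Homotopical rotation sets}

Throughout, $S=\Hy/\Gamma$ is a closed orientable hyperbolic surface, and $f$ belongs to the group $\Homeo_0(S)$ of homeomorphisms isotopic to the identity. We write $\tf$ for the lift of $f$ that commutes with $\Gamma$. It extends to the closed disc $\D$ by the identity on $\partial\Hy$.

Let $\pi_{\alpha,\beta}$ be the orthogonal projection on the geodesic $(\alpha,\beta)$. Following Guih\'eneuf and Militon \cite{GM}, a triple $(\alpha,\beta,v)$ with $v>0$ belongs to the \emph{homotopical rotation set} $\rho(f)$ if there are $z_k\in\Hy$ and $n_k\to+\infty$ with
\[
z_k\to\alpha,\qquad \tf^{n_k}(z_k)\to\beta,\qquad
\frac1{n_k}\,d\big(\pi_{\alpha,\beta}(z_k),\pi_{\alpha,\beta}(\tf^{n_k}(z_k))\big)\to v .
\]
All triples $(\alpha,\beta,0)$ belong to $\rho(f)$ by convention. An element $T\in\Gamma\setminus\{1\}$ has an oriented axis $(T^-,T^+)$ and a translation length $\ell(T)$. We define its \emph{transit time} as
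\[
\tau_f(T)=\frac{\ell(T)}{\max\{v\mid (T^-,T^+,v)\in\rho(f)\}}\ \in(0,+\infty].
\]
It is the least average number of iterates needed for one turn along $T$.

A \emph{word} will always be a nonempty word $w=i_1\cdots i_n$ in the letters $1$ and $2$. It is \emph{mixed} if it contains both letters. Given $T_1,T_2\in\Gamma$, we put $T_w=T_{i_1}\cdots T_{i_n}$. The closest earlier results are the following.

\begin{itemize}
\item Suppose that the axes of $T_1$ and $T_2$ cross and that both transit times are finite. Then $\tau_f(T_w)<\infty$ for all $w$, and there are periodic orbits in the direction of each mixed word \cite[Theorem 10.1 and Corollary 10.2]{GM}. The periods given by the proof involve uncontrolled integers that depend on $f$.
\item Suppose that a self-intersection cuts a closed geodesic into two loops $T_1,T_2$, and that $\tau_f(T_1T_2)\le1$. Then $f^7$ has a rotational horseshoe, and there are explicit bounds on periods \cite[\S9.5 and \S9.6]{GM}.
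\item Lellouch \cite{Le}, and then Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}, treat two ergodic measures whose directions cross. They obtain horseshoes for some iterate, and periodic orbits whose homological rotation vectors approximate the convex combinations of the given ones. This theory is developed further in \cite{GT,Gu}.
\end{itemize}
All these works use the forcing theory of Le Calvez and Tal \cite{LCT}. To our knowledge, none of them identifies the best bound on $\tau_f(T_w)$, even for $w=12$.

\subsection*{Rotation numbers of positive words}

Let $\cH$ be the group of increasing homeomorphisms of $\R$ that commute with $t\mapsto t+1$, and let $\rot:\cH\to\R$ be the rotation number. For $a_1,a_2\in\cH$, put $a_w=a_{i_1}\circ\dots\circ a_{i_n}$. Calegari and Walker \cite{CW} studied the function
\[
R_w(r_1,r_2)=\sup\{\rot(a_w)\mid \rot(a_1)=r_1,\ \rot(a_2)=r_2\},
\]
whose stepped graph they call a \emph{ziggurat}. At rational points it is rational and can be computed by a finite algorithm. For $w=12$, one has the formula conjectured by Jankins and Neumann \cite{JN} and proved by Naimi \cite{Na} (see also \cite[\S3]{CW}):
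\begin{equation}\label{EqJN}
R_{12}(r_1,r_2)=\sup_{m\ge1}\frac{\lfloor mr_1\rfloor+\lfloor mr_2\rfloor+1}{m}.
\end{equation}
For self-intersections we need a variant, defined for $r>0$:
\[
R^*_w(r)=\sup\{\rot(a_w)\mid \rot(a_1a_2)=r,\ \rot(a_1)>0,\ \rot(a_2)>0\}.
\]

\subsection*{Review of the results}

Our main result compares the surface dynamics with a pair of circle homeomorphisms.

\begin{thm}\label{ThA}
Let $T_1,T_2\in\Gamma$ have crossing axes and finite transit times. There exist $a_1,a_2\in\cH$ with $\rot(a_i)=\tau_f(T_i)$ such that
\[
\tau_f(T_w)\le\rot(a_w)\qquad\text{for every word } w.
\]
In particular, if $\tau_f(T_i)\le r_i$ for $i=1,2$, then $\tau_f(T_w)\le R_w(r_1,r_2)$. If moreover $w$ is mixed, the equation $\tf^q(z)=T_wz$ has a solution in $\Hy$ for every integer $q\ge R_w(r_1,r_2)$.
\end{thm}

\begin{thm}\label{ThB}
Let $T_1,T_2$ be the two loops into which a transverse self-intersection cuts a closed geodesic, and suppose that $\tau_f(T_1T_2)<\infty$. There exist $a_1,a_2\in\cH$ with positive rotation numbers and $\rot(a_1a_2)=\tau_f(T_1T_2)$ such that
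\[
\tau_f(T_w)\le\rot(a_w)\qquad\text{for every word } w.
\]
In particular, if $\tau_f(T_1T_2)\le r$, then $\tau_f(T_w)\le R^*_w(r)$. If moreover $w$ is mixed, the equation $\tf^q(z)=T_wz$ has a solution in $\Hy$ for every integer $q\ge R^*_w(r)$.
\end{thm}

Both theorems are optimal, for all mixed words and all speeds. We call the configuration \emph{embedded} if $T_1,T_2$ are the loops of two simple closed geodesics that meet once, or of one closed geodesic whose only multiple point is a transverse double point. Every $S$ contains embedded configurations of both kinds.

\begin{thm}\label{ThC}
Suppose that the configuration is embedded. Let $w$ be a mixed word and $r_1,r_2,r>0$. Taking suprema over smooth diffeomorphisms $f\in\Homeo_0(S)$, we have
\begin{align*}
\sup\{\tau_f(T_w)\mid \tau_f(T_1)\le r_1,\ \tau_f(T_2)\le r_2\}&=R_w(r_1,r_2)&&\text{(two geodesics)},\\
\sup\{\tau_f(T_w)\mid \tau_f(T_1T_2)\le r\}&=R^*_w(r)&&\text{(one geodesic)}.
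\end{align*}
These suprema are approached by diffeomorphisms whose noncontractible periodic orbits are all freely homotopic to words in $T_1,T_2$.
\end{thm}

So, leaving aside the powers of $T_1$ and $T_2$, we know exactly which equations $\tf^q(z)=Tz$ with $T\ne1$ are forced in an embedded configuration. The element $T$ must be conjugate to some $T_w$ with $w$ mixed, and $q$ must be at least $R_w(r_1,r_2)$, respectively $R_w^*(r)$. For example, if two crossing geodesics are each travelled in time $1$, then $\tf^3(z)=T_1T_2z$ has a solution, while $\tf^2(z)=T_1T_2z$ may have none.

\begin{cor}\label{CorD}
Let $w$ be a mixed word with $n_i$ letters equal to $i$. Let $k$ be the number of occurrences of $12$ in $w$ read cyclically.
\begin{enumerate}[label=(\roman*)]
\item In Theorem~\ref{ThA}, $R_w(r_1,r_2)\le n_1r_1+n_2r_2+k$, with equality if $r_1,r_2$ are integers. Moreover $h_{top}(f)\ge h$, where $h>0$ solves $(e^{hr_1}-1)(e^{hr_2}-1)=e^{-h}$.
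\item In Theorem~\ref{ThB}, $R^*_w(r)\le(n_1+n_2-k)r$, with equality if $1/r$ is an integer. Moreover $\tau_f(T_1)+\tau_f(T_2)\le r+1$ and $h_{top}(f)\ge\frac1r\log\frac{3+\sqrt5}2$.
\end{enumerate}
\end{cor}

For $r=1$, the periods obtained in \cite[\S9.5]{GM} are the $q\ge n_1+n_2-k+3$. Thus their estimate already gives the right asymptotic speeds in that case, and the optimal threshold is $n_1+n_2-k$.

Finally we consider geodesics that need not be closed. The third open question of \cite{GM} asks whether two rotation vectors $(\alpha_1,\beta_1,v_1)$ and $(\alpha_2,\beta_2,v_2)$, with positive speeds and crossing geodesics, force $(\alpha_1,\beta_2,v)\in\rho(f)$ for some $v>0$. This holds for typical orbits of ergodic measures \cite{GGL}. Say that $x\in\Hy$ \emph{goes from $\alpha$ to $\beta$} if $\tf^{-n}(x)\to\alpha$ and $\tf^n(x)\to\beta$, with $\alpha\neq\beta$ in $\partial\Hy$. In this case put
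\[
v^\pm(x)=\limsup_{n\to+\infty}\frac1n\,d\big(\pi_{\alpha,\beta}(x),\pi_{\alpha,\beta}(\tf^{\pm n}(x))\big).
\]

\begin{thm}\label{ThE}
\begin{enumerate}[label=(\roman*)]
\item If $x$ goes from $\alpha_1$ to $\beta_1$, if $y$ goes from $\alpha_2$ to $\beta_2$, and if the two geodesics cross, then $\big(\alpha_1,\beta_2,\max(v^-(x),v^+(y))\big)\in\rho(f)$.
\item On every $S$ there are a smooth $f$ and crossing geodesics such that $(\alpha_1,\beta_1,1)$ and $(\alpha_2,\beta_2,1)$ belong to $\rho(f)$, but $(\alpha_1,\beta_2,v)\notin\rho(f)$ for every $v>0$.
\end{enumerate}
\end{thm}

Let us explain where the circle comes from. It is time modulo one iterate. The fastest orbits along the two geodesics can be seen as trains that pass through a junction at fixed times, and $a_1,a_2$ are their timetables. To make this precise we use no transverse foliation. In Section~\ref{SecCont}, after a perturbation, we attach to each train a continuum that joins it to $\partial\Hy$. In Section~\ref{SecMain}, a planar crossing argument shows that of any two trains on different lines, one connects with the other. This orders all the trains periodically, and the two circle homeomorphisms are read from this order. Section~\ref{SecEx} realises timetables by smooth examples.

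The crossing argument descends from \cite[Proposition 20]{LCT} and \cite[\S5]{GM}. Our main new step is to turn it into a single periodic order, valid for all words at once.

\subsection*{Some open questions}

The following points are not settled here.
\begin{enumerate}[label=\arabic*)]
\item Which speeds are forced by an arbitrary finite family of closed geodesics? Theorems~\ref{ThA} and~\ref{ThB} apply at each intersection point, but further intersections may force more.
\item What is the least entropy compatible with given transit times? We do not claim that the entropy bounds of Corollary~\ref{CorD} are optimal.
\item Can one find Markovian rectangles, in the sense of \cite[\S9.2]{GM}, that follow the optimal timetable? We produce the periodic orbits, but not such rectangles.
\end{enumerate}

\section{Transit times and positive words}

\subsection{Transit times}

For $T\in\Gamma\setminus\{1\}$, let $\phi_T(z)$ be the signed position of $\pi_{T^-,T^+}(z)$ on the axis of $T$, divided by $\ell(T)$. Then $\phi_T\circ T=\phi_T+1$. The function $\phi_T$ is Lipschitz on $\Hy$. It extends to a continuous map $\D\to[-\infty,+\infty]$, which is infinite only at $T^\pm$. The sets $\{\phi_T\le c\}$ are closed half-discs, which shrink to $T^-$ as $c\to-\infty$.

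We use two basic facts from \cite{GM}. First, $\rho(f)$ is star-shaped: if it contains $(\alpha,\beta,v)$, it contains $(\alpha,\beta,v')$ for all $v'\in[0,v]$ \cite[Theorem 3.5]{GM}. Second, the speeds along the axis of $T$ are $\ell(T)$ times the nonnegative rotation numbers of the map induced by $\tf$ on the closed annulus $(\D\setminus\{T^\pm\})/\langle T\rangle$ \cite[Lemma 4.2]{GM}. By subadditivity, the second fact gives
\begin{equation}\label{EqTau}
\frac1{\tau_f(T)}=\lim_{n\to+\infty}\frac{M_n}{n}=\inf_{n\ge1}\frac{M_n}n,
\qquad M_n=\sup_{z\in\Hy}\big(\phi_T(\tf^n(z))-\phi_T(z)\big).
\end{equation}
Hence $\tau_f$ is invariant under conjugation in $\Gamma$, and $\tau_f(T^m)=m\,\tau_f(T)$ for $m\ge1$. If $\tf^q(z)=Tz$ with $z\in\Hy$ and $q\geq1$, then $\tau_f(T)\le q$. Finally, each $M_n$ depends continuously on $f$, so
\begin{equation}\label{EqSemi}
\tau_f(T)\le\liminf_{j\to+\infty}\tau_{g_j}(T)\qquad\text{if } g_j\to f\text{ uniformly}.
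\end{equation}

\subsection{Crossing pairs and parallel pairs}

We treat the two configurations together.

\begin{definition}
Let $T_1,T_2\in\Gamma\setminus\{1\}$ have four distinct fixed points. The pair $(T_1,T_2)$ is \emph{crossing} if, for one of the orientations of $\partial\Hy$, the cyclic order is $T_1^-,T_2^-,T_1^+,T_2^+$. It is \emph{parallel} if this order is $T_2^-,T_1^-,T_1^+,T_2^+$.
\end{definition}

To such a pair we associate a permutation $\sigma$ of $\{1,2\}$ and two words $u_1,u_2$:
\begin{itemize}
\item for a crossing pair, $\sigma$ is the identity, $u_1=1$ and $u_2=2$;
\item for a parallel pair, $\sigma$ is the transposition, $u_1=12$ and $u_2=21$.
\end{itemize}
We put $U_i=T_{u_i}$. The hypothesis of both Theorems~\ref{ThA} and~\ref{ThB} is that $U_1$ and $U_2$ have finite transit times.

\begin{lemma}\label{LemLoops}
The two loops of a closed geodesic at a transverse self-intersection form a parallel pair.
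\end{lemma}

\begin{proof}
The axes $(\xi_1,\eta_1)$ of $T_1T_2$ and $(\xi_2,\eta_2)$ of $T_2T_1$ cross at a lift $o$ of the self-intersection point. The first passes through $T_2^{-1}o$, $o$, $T_1o$ in this order, and the second through $T_1^{-1}o$, $o$, $T_2o$. Orient $\partial\Hy$ so that the cyclic order is $\xi_1,\xi_2,\eta_1,\eta_2$.

The points $T_1^{-1}o,o,T_1o$ are not collinear. They lie on a curve at constant positive distance from the axis of $T_1$. In a half-plane model where $T_1$ is a dilation, this curve is a Euclidean ray. So a geodesic through two of its points leaves $T_1^-$, $T_1^+$ and the two outer parts of the curve on one and the same side. Applying this to the two axes, we see that $T_1^-$ and $T_1^+$ lie in the arc from $\xi_2$ to $\eta_1$. Since $T_1\eta_2=\eta_1$, the attracting point is the one next to $\eta_1$. Symmetrically, $T_2^\pm$ lie in the arc from $\eta_2$ to $\xi_1$, with $T_2^+$ next to $\eta_2$.
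\end{proof}

For a crossing or parallel pair, let $I$ and $I'$ be the two disjoint closed arcs with endpoints $T_1^+,T_2^+$ and $T_1^-,T_2^-$ respectively. Put $I_i=T_iI$, $I_i'=T_i^{-1}I'$ and $\Gamma_0=\langle T_1,T_2\rangle$. The next lemma is classical Fuchsian geometry.

\begin{lemma}\label{LemPing}
\begin{enumerate}
\item The group $\Gamma_0$ is free with basis $T_1,T_2$. The arcs $I_1,I_2$ are disjoint subarcs of $I$, and $I'_1,I'_2$ are disjoint subarcs of $I'$.
\item If $w$ starts with $i$ and ends with $j$, then $T_w^+\in I_i$ and $T_w^-\in I'_j$.
\item The sets $\{U_1^-\},\{U_2^-\},I_1,I_2$ are disjoint and lie in this cyclic order.
\item If $w$ is mixed, the axis of $T_w$ is crossed both positively and negatively by images under $\Gamma_0$ of the axes of $U_1$ and $U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup of finite index in $\Gamma$ needs at least four generators, so $\Gamma_0$ has infinite index. It is therefore free, and being nonabelian it has $T_1,T_2$ as a basis. As a finitely generated Fuchsian group of infinite covolume, it has a nowhere dense limit set.

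The arc $I_i$ is a subarc of $I$ with endpoint $T_i^+$. Enlarge $I$ to an open arc $I''$ whose closure avoids $I'$. Each $T_i$ sends the closure of $I''$ into $I''$, so it strictly contracts the Hilbert metric of $I''$. Hence $T_w^+\in T_wI$, and the diameter of $T_wI$ tends to $0$ as the length of $w$ grows. If $I_1$ met $I_2$, these arcs would cover $I$, and so would the arcs $T_wI$ for $w$ of any fixed length. The limit set of $\Gamma_0$ would then contain $I$, which is impossible. The same argument applies to the inverses. This proves points 1 and 2.

The cyclic order of the four arcs is $I_1',I_2',I_1,I_2$ for a crossing pair and $I_2',I_1',I_1,I_2$ for a parallel pair. With point 2, this gives point 3.

Let $w$ be mixed. For a crossing pair, $T_w$ commutes with neither $T_1$ nor $T_2$, so its axis joins the interior of $I'$ to the interior of $I$. The axes of $T_1$ and $T_2$ cross it in opposite directions. For a parallel pair, one cyclic permutation of $w$ has an axis from $I_2'$ to $I_1$, which is crossed by the axis of $U_2$. Another has an axis from $I_1'$ to $I_2$, which is crossed in the opposite direction by the axis of $U_1$.
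\end{proof}

\subsection{Realisation by periodic orbits}

We quote \cite[Proposition 4.1(iii)]{GM}, which rests on generalisations of the Poincar\'e--Birkhoff theorem due to Franks \cite{Fr88} and Le Calvez \cite{LC}.

\begin{proposition}\label{PropQuoted}
Let $T\in\Gamma$ be primitive and let $p/q>0$ be irreducible, with $(T^-,T^+,\ell(T)p/q)\in\rho(f)$. Suppose that the axis of $T$ is crossed both positively and negatively by geodesics that carry rotation vectors of positive speed. Then $\tf^q(z)=T^pz$ for some $z\in\Hy$.
\end{proposition}

\begin{corollary}\label{CorReal}
Let $(T_1,T_2)$ be crossing or parallel, with $\tau_f(U_1),\tau_f(U_2)<\infty$. Let $w$ be mixed and $q\ge1$. Then $\tf^q(z)=T_wz$ has a solution in $\Hy$ if and only if $q\ge\tau_f(T_w)$.
\end{corollary}

\begin{proof}
Necessity was noted after \eqref{EqTau}. Conversely, write $T_w=T^m$ with $T$ primitive. If $q\ge\tau_f(T_w)$, then $(T^-,T^+,\ell(T)m/q)\in\rho(f)$ because $\rho(f)$ is star-shaped. By Lemma~\ref{LemPing}.4, Proposition~\ref{PropQuoted} applies to the reduced form of $m/q$. Iterating the resulting equation gives the claim.
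\end{proof}

\subsection{Circle homeomorphisms}

The rotation number is continuous, nondecreasing and invariant under conjugation. It is positive if and only if $a(t)>t$ for all $t$. Adding a positive constant to $a_1$ or $a_2$ does not decrease $\rot(a_w)$, so $R_w$ and $R_w^*$ are nondecreasing functions.

Call a subset of $\R$ \emph{periodic} if it is a nonempty finite union of cosets of $\Z$. The following device comes from the proof of \cite[Theorem 3.2]{CW}.

\begin{lemma}\label{LemStep}
Let $X_1,X_2$ be disjoint periodic sets, with union $Z$. Let $a_i:X_{\sigma(i)}\to X_i$ be increasing bijections that commute with $t\mapsto t+1$. For $x\in Z$ put
\[
a_i^+(x)=a_i\big(\min\{x'\in X_{\sigma(i)}\mid x'\ge x\}\big).
\]
Then $a_1,a_2$ extend to elements of $\cH$ such that $a_w^+(x)\le a_w(x)+1$ for every word $w$ and every $x\in Z$. Here $a_w^+$ denotes the composition of the maps $a_i^+$ along $w$.
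\end{lemma}

\begin{proof}
Let $2\eps$ be the least distance between two points of $Z$. For consecutive points $x'<x''$ of $X_{\sigma(i)}$, set $a_i(x'+\eps)=a_i(x'')-\eps$, and interpolate affinely. This defines $a_i\in\cH$ with $a_i^+(x)-\eps\le a_i(x-\eps)$ for all $x\in Z$. By induction, $a_w^+(x)-\eps\le a_w(x-\eps)\le a_w(x)$.
\end{proof}

The next lemma uses the averaging trick of Deroin, Kleptsyn and Navas \cite{DKN}.

\begin{lemma}\label{LemCompact}
Consider a sequence of pairs in $\cH^2$ with bounded rotation numbers. After conjugating each pair by an element of $\cH$, a subsequence converges in $\cH^2$.
\end{lemma}

\begin{proof}
A pair $(a_1,a_2)$ defines an action of the free group $F_2$ on the circle. The measure $\mu=\sum_{b\in F_2}4^{-|b|}\,b_*\mathrm{Leb}$ is finite, has no atom and has full support. It satisfies $(a_i^{\pm1})_*\mu\le4\mu$. Conjugating so that $\mu$ becomes a multiple of Lebesgue measure makes the maps $a_i^{\pm1}$ $4$-Lipschitz. Since $|a_i(0)-\rot(a_i)|\le1$, the Arzel\`a--Ascoli theorem applies.
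\end{proof}

\section{Stable and unstable continua}\label{SecCont}

\subsection{A perturbation with bounded deviations}

\begin{definition}
A map $g\in\Homeo_0(S)$ is \emph{calibrated along $T$} if $\tau=\tau_g(T)$ is finite and the following two conditions hold.
\begin{enumerate}
\item There is $C$ such that $\phi_T(\tg^n(z))-\phi_T(z)\le n/\tau+C$ for all $z\in\Hy$ and $n\ge0$.
\item There are $z_0\in\Hy$ and integers $m,n\ge1$ such that $\tg^n(z_0)=T^mz_0$ and $n/m=\tau$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{PropPert}
Suppose that $\tau_f(U_1)$ and $\tau_f(U_2)$ are finite. Then $f$ is a uniform limit of maps $g$ that are calibrated along $U_1$ and $U_2$ and satisfy $\tau_g(U_i)\le\tau_f(U_i)$.
\end{proposition}

The proof uses the decomposition of paths into simple cycles, as in the rotation theory of subshifts \cite{Zi}.

\begin{proof}
Choose a triangulation of $S$ with small mesh and lift it to $\Hy$. Let $G$ be the directed graph whose vertices are the open triangles of $\Hy$, with an edge $\Delta\to\Delta'$ when $\tf(\Delta)\cap\Delta'\ne\emptyset$. It is locally finite and $\Gamma$-invariant. Choose points $c(\Delta)\in\Delta$ equivariantly.

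Let $h$ be any homeomorphism of $S$ that preserves each triangle and fixes the $1$-skeleton pointwise. Put $g=h\circ f$. Then $g\in\Homeo_0(S)$, and $g$ is close to $f$. Every orbit segment of $\tg$ that avoids the $1$-skeleton follows a path of $G$. For each length, such segments start from a dense set of points.

Fix $T\in\{U_1,U_2\}$. Give the edge $e:\Delta\to\Delta'$ the weight $\omega(e)=\phi_T(c(\Delta'))-\phi_T(c(\Delta))$. These weights descend to $G_T=G/\langle T\rangle$. The distance from $c(\Delta)$ to $c(\Delta')$ is bounded, and at distance $d$ from the axis the projection contracts lengths by a factor at least $\cosh d$. So for each $\lambda>0$, only finitely many edges of $G_T$ have weight larger than $\lambda$. In particular
\[
C_\lambda=\sum_{e\text{ edge of }G_T}\max(\omega(e)-\lambda,0)<\infty .
\]
Let $\rho$ be the supremum of the mean weights of the simple cycles of $G_T$. A path splits into simple cycles and one path without repeated edges. So a path of length $n$ has weight at most $n\max(\rho,\lambda)+C_\lambda$. Applying this to orbits of $\tf$ and letting $\lambda\to0$, we get $\rho\ge1/\tau_f(T)>0$.

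A simple cycle of length $n$ and mean weight at least $\rho/2$ satisfies $n\rho/4\le C_{\rho/4}$ and contains an edge of weight at least $\rho/2$. There are finitely many such cycles, so one of them has mean weight $\rho$. It lifts to a path
\[
\Delta_0\to\Delta_1\to\dots\to\Delta_n=T^m\Delta_0,\qquad m/n=\rho .
\]
Taking $\lambda=\rho$ above, we also obtain, for every choice of $h$, a constant $C$ with
\begin{equation}\label{EqDev}
\phi_T(\tg^k(z))-\phi_T(z)\le k\rho+C\qquad(z\in\Hy,\ k\ge0).
\end{equation}

Choose $z_j$ in the nonempty open set $\Delta_j\cap\tf^{-1}(\Delta_{j+1})$ for $0\le j<n$, and put $z_n=T^mz_0$. Do this for both $U_1$ and $U_2$, in such a way that all the chosen points $z_j$ with $j<n$ have distinct projections in $S$. The points $\tf(z_j)$ and $z_{j+1}$ lie in the same open triangle. The compactly supported homeomorphisms of an open disc act transitively on ordered finite subsets of a given size. We can therefore choose $h$ so that $\tg(z_j)=z_{j+1}$ along both cycles. Then $\tg^n(z_0)=T^mz_0$. Together with \eqref{EqDev}, this shows that $g$ is calibrated along $T$ and that $\tau_g(T)=1/\rho\le\tau_f(T)$.
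\end{proof}

\subsection{Continua attached to the circle at infinity}

Fix $g\in\Homeo_0(S)$. A continuum is a nonempty compact connected set.

\begin{definition}
A continuum $P\subset\D$ is \emph{unstable at $\xi\in\partial\Hy$} if $\xi\in P$ and $\tg^{-n}(z)\to\xi$ for all $z\in P$. A continuum $Q\subset\D$ is \emph{stable at $\eta\in\partial\Hy$} if $\eta\in Q$ and $\tg^{n}(z)\to\eta$ for all $z\in Q$.
\end{definition}

Such a continuum meets $\partial\Hy$ only at its point of attachment. The map $\tg^kT$, for $k\in\Z$ and $T\in\Gamma$, sends continua that are stable at $\eta$ to continua that are stable at $T\eta$, and likewise for unstable ones. Unbounded continua of this type go back to Birkhoff and are a standard tool on the torus, see for instance \cite{GKT}.

\begin{lemma}[Exchange lemma]\label{LemExchange}
Let $\xi_1,\xi_2,\eta_1,\eta_2$ be distinct points of $\partial\Hy$ in this cyclic order. Let $P_i$ be unstable at $\xi_i$ and $Q_i$ be stable at $\eta_i$. If $P_1$ meets $Q_1$ and $P_2$ meets $Q_2$, then $P_1$ meets $Q_2$ or $P_2$ meets $Q_1$.
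\end{lemma}

\begin{proof}
The continua $P_1\cup Q_1$ and $P_2\cup Q_2$ join interleaved pairs of points on the boundary of the disc, so they meet. The sets $P_1$ and $P_2$ are disjoint, since their backward orbits have different limits. Similarly $Q_1$ and $Q_2$ are disjoint.
\end{proof}

\begin{lemma}\label{LemExist}
Let $g$ be calibrated along $T$, and let $\tau=\tau_g(T)$. There are a continuum $P$ unstable at $T^-$, a continuum $Q$ stable at $T^+$, and a constant $C$, such that $P\cap Q\ne\emptyset$ and
\[
\tg^k(P)\subset\{\phi_T\le k/\tau+C\}\qquad\text{for all }k\in\Z .
\]
\end{lemma}

\begin{proof}
Let $z_0$ and $C_0$ be given by the definition of calibration. Enlarge $C_0$ so that $|\phi_T(\tg^k(z_0))-k/\tau|\le C_0$ for all $k\in\Z$. The continuum
\[
K_n=\tg^n\big(\{\phi_T\le-n/\tau+C_0\}\big)
\]
contains $z_0$ and $T^-$. By calibration, $\tg^k(K_n)\subset\{\phi_T\le k/\tau+2C_0\}$ for all $k\ge-n$. Let $P$ be a Hausdorff limit of a subsequence of $(K_n)$. It is a continuum that contains $z_0$ and $T^-$, and it satisfies the same inclusion for all $k\in\Z$. In particular it is unstable at $T^-$.

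Similarly, let $Q$ be a Hausdorff limit of a subsequence of $\tg^{-n}(\{\phi_T\ge n/\tau-C_0\})$. It contains $z_0$ and $T^+$, and $\tg^k(Q)\subset\{\phi_T\ge k/\tau-2C_0\}$ for all $k$. So $Q$ is stable at $T^+$.
\end{proof}

\section{Creation of new rotation vectors with optimal speeds}\label{SecMain}

This section is devoted to the following statement, which contains Theorems~\ref{ThA} and~\ref{ThB} of the introduction.

\begin{theorem}\label{ThMain}
Let $(T_1,T_2)$ be crossing or parallel, with $\tau_f(U_1),\tau_f(U_2)<\infty$. There exist $a_1,a_2\in\cH$ such that $\tau_f(T_w)\le\rot(a_w)$ for every word $w$, with equality for $w=u_1$ and $w=u_2$.
\end{theorem}

We first prove it for a map $g$ that is calibrated along $U_1$ and $U_2$.

\subsection{Setting}

The numbers $\tau_i=\tau_g(U_i)$ are rational. Fix $N\geq1$ such that both lie in $\frac1N\Z$. Lemma~\ref{LemExist} gives a continuum $P_i$ unstable at $U_i^-$ and a continuum $Q_i$ stable at $U_i^+$, with $P_i\cap Q_i\ne\emptyset$. For a parallel pair we have $U_2=T_1^{-1}U_1T_1$, and we choose $P_2=T_1^{-1}P_1$ and $Q_2=T_1^{-1}Q_1$. For $s\in\frac1N\Z$, put
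\[
P_i(s)=\bigcup\big\{\tg^kU_i^m(P_i)\ \big|\ k,m\in\Z,\ k+m\tau_i\le s\big\}.
\]
This is a union of continua that are unstable at $U_i^-$. It is nondecreasing in $s$, and
\begin{gather}
\tg(P_i(s))=P_i(s+1),\label{EqP1}\\
P_i(s)\subset\{\phi_{U_i}\le s/\tau_i+C\},\label{EqP2}\\
T_iP_{\sigma(i)}(s)=P_i(s+c_i).\label{EqP3}
\end{gather}
Here $(c_1,c_2)=(\tau_1,\tau_2)$ for a crossing pair. For a parallel pair $(c_1,c_2)=(0,\tau_2)$, because $T_1P_2(s)=P_1(s)$ and hence $T_2P_1(s)=U_2P_2(s)$.

Let $\cQ_i$ be the set of all continua that are stable at some point of $I_i$. By Lemma~\ref{LemPing}, we have $Q_i\in\cQ_i$ and
\begin{equation}\label{EqQ}
\tg(\cQ_i)=\cQ_i,\qquad T_i(\cQ_1\cup\cQ_2)\subset\cQ_i .
\end{equation}

\subsection{Construction of the timetable}

The key step is to place the two families $P_1(\cdot)$ and $P_2(\cdot)$ on a single time axis.

\begin{proposition}\label{PropOrder}
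There are increasing maps $\iota_1,\iota_2:\frac1N\Z\to\R$, which commute with $s\mapsto s+1$ and have disjoint images $X_1,X_2$, with the following property. Write $Z=X_1\cup X_2$ and $P[\iota_i(s)]=P_i(s)$. If $Q\in\cQ_i$ meets $P[x]$ for some $x\in X_i$, then $Q$ meets $P[x']$ for every $x'\in Z$ with $x'\ge x$.
\end{proposition}

\begin{proof}
For $s,t\in\frac1N\Z$, consider the two assertions:
\begin{itemize}
\item[$A(s,t)$:] every $Q\in\cQ_2$ that meets $P_2(t)$ also meets $P_1(s)$;
\item[$B(s,t)$:] every $Q\in\cQ_1$ that meets $P_1(s)$ also meets $P_2(t)$.
\end{itemize}
At least one of them holds. Otherwise some $Q\in\cQ_1$ meets $P_1(s)$ but not $P_2(t)$, and some $Q'\in\cQ_2$ meets $P_2(t)$ but not $P_1(s)$. Choose an unstable continuum of the union $P_1(s)$ that meets $Q$, and one of the union $P_2(t)$ that meets $Q'$. By Lemma~\ref{LemPing}.3, these four continua contradict the exchange lemma.

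The assertion $A(s,t)$ remains true when $s$ increases or $t$ decreases. By \eqref{EqP1} and \eqref{EqQ}, it is equivalent to $A(s+1,t+1)$.

The compact set $Q_2$ does not contain $U_1^-$. By \eqref{EqP2}, it is disjoint from $P_1(s)$ when $s$ is very negative. As it meets $P_2(0)$, the assertion $A(s,0)$ fails for such $s$. In the same way $B(0,t)$ fails when $t$ is very negative, and then $A(0,t)$ holds. It follows that
\[
b(s)=\max\{t\mid A(s,t)\text{ holds}\}
\]
is well defined for all $s$. It is nondecreasing and satisfies $b(s+1)=b(s)+1$. In particular its fibres are finite.

Put $\iota_2(t)=t$. Choose $\iota_1$ increasing and commuting with $s\mapsto s+1$, with $b(s)<\iota_1(s)<b(s)+1/N$. If $\iota_1(s)>\iota_2(t)$, then $t\le b(s)$, so $A(s,t)$ holds. If $\iota_2(t)>\iota_1(s)$, then $A(s,t)$ fails, so $B(s,t)$ holds. This proves the property when $x$ and $x'$ lie in different sets $X_j$. When they lie in the same set, it follows from the monotonicity of $P_i(\cdot)$.
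\end{proof}

Define $a_i:X_{\sigma(i)}\to X_i$ by $a_i(\iota_{\sigma(i)}(s))=\iota_i(s+c_i)$. Extend $a_1,a_2$ to elements of $\cH$ by Lemma~\ref{LemStep}. On $X_i$, the map $a_{u_i}$ is conjugated by $\iota_i$ to the translation by $\tau_i$. Therefore
\begin{equation}\label{EqRotU}
\rot(a_{u_i})=\tau_g(U_i).
\end{equation}
Equation \eqref{EqP3} becomes $T_iP[x]=P[a_i(x)]$ for $x\in X_{\sigma(i)}$.

\subsection{Following a word}

\begin{proposition}\label{PropCalib}
For every word $w$, we have $\tau_g(T_w)\le\rot(a_w)$.
\end{proposition}

\begin{proof}
Say that $Q\in\cQ_1\cup\cQ_2$ is \emph{reached at} $x\in Z$ if it meets $P[x']$ for every $x'\in Z$ with $x'\ge x$. Suppose this holds, and let $x'$ be the least point of $X_{\sigma(i)}$ with $x'\ge x$. Then $Q$ meets $P[x']$, so $T_iQ$ meets $P[a_i(x')]=P[a_i^+(x)]$. Since $T_iQ\in\cQ_i$ and $a_i^+(x)\in X_i$, Proposition~\ref{PropOrder} shows that $T_iQ$ is reached at $a_i^+(x)$.

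By the same proposition, $Q_1$ is reached at $x_0=\iota_1(0)$. By induction, $T_w^nQ_1$ is reached at $(a_w^+)^n(x_0)$. By Lemma~\ref{LemStep}, this number is at most $n\rot(a_w)+x_0+2$.

We have $U_1^-\ne T_w^+$. So by \eqref{EqP2} we can fix $x\in X_1$ such that $\phi_{T_w}$ is bounded above on $P[x]$. The compact set $Q_1$ does not contain $T_w^-$, so $\phi_{T_w}$ is bounded below on $Q_1$. Let $k_n$ be the least integer $k\ge0$ with $x+k\ge n\rot(a_w)+x_0+2$. Then $\tg^{k_n}(P[x])=P[x+k_n]$ meets $T_w^nQ_1$. The two sets have no common point on $\partial\Hy$. Hence there are $z_n\in\Hy$ and a constant $C'$ with
\[
\phi_{T_w}(\tg^{k_n}(z_n))-\phi_{T_w}(z_n)\ge n-C' .
\]
This forces $k_n\to+\infty$. Thus $\rot(a_w)>0$ and $k_n/n\to\rot(a_w)$. Now \eqref{EqTau} gives $1/\tau_g(T_w)\ge1/\rot(a_w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Let $g_j\to f$ be given by Proposition~\ref{PropPert}, and let $(a_1^j,a_2^j)$ be the pair built above for $g_j$. By Proposition~\ref{PropCalib}, both maps have positive rotation number, so they are larger than the identity. With \eqref{EqRotU}, this gives
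\[
0<\rot(a_i^j)\le\rot(a^j_{u_i})=\tau_{g_j}(U_i)\le\tau_f(U_i).
\]
By Lemma~\ref{LemCompact}, we may assume that the pairs converge to some $(a_1,a_2)$. Then $\rot(a_{u_i})\le\tau_f(U_i)$. For every $w$, \eqref{EqSemi} gives
\[
\tau_f(T_w)\le\liminf_j\tau_{g_j}(T_w)\le\lim_j\rot(a_w^j)=\rot(a_w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThA} and~\ref{ThB}]
Apply Theorem~\ref{ThMain}, using Lemma~\ref{LemLoops} in the case of a self-intersection. The rotation numbers are positive because $\rot(a_i)\ge\tau_f(T_i)>0$. The bounds by $R_w$ and $R_w^*$ follow from the monotonicity of these functions. The periodic orbits are given by Corollary~\ref{CorReal}.
\end{proof}

\subsection{Explicit bounds and entropy}

\begin{proof}[Proof of Corollary~\ref{CorD}]
Up to a cyclic permutation, write $w=1^{i_1}2^{j_1}\cdots1^{i_k}2^{j_k}$ with positive exponents.

(i) The upper bound on $R_w$ is \cite[Lemma 2.11]{CW}. If $r_1,r_2$ are integers, apply Lemma~\ref{LemStep} with $X_1=\Z$, $X_2=\Z+\frac12$ and $a_i(x)=x+r_i$ on $X_i$. The map $a_i^+$ adds $r_i$ on $X_i$, and $r_i+\frac12$ on the other set. The cyclic word has $2k$ changes of letter, so $\rot(a_w)\ge n_1r_1+n_2r_2+k$.

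(ii) If $a_1$ and $a_2$ are larger than the identity, deleting letters decreases a product. Hence $a_1^ia_2^j\le(a_1a_2)^{i+j-1}$, which gives the upper bound on $R_w^*$. If $1/r$ is an integer, apply Lemma~\ref{LemStep} with $X_1=r\Z$, $X_2=r\Z+\frac r2$ and $a_i(x)=x+\frac r2$ on $X_{\sigma(i)}$. The map $a_i^+$ adds $\frac r2$ on $X_{\sigma(i)}$ and $r$ on $X_i$. So $\rot(a_i)>0$, $\rot(a_1a_2)=r$ and $\rot(a_w)\ge(n_1+n_2-k)r$. The bound on $\tau_f(T_1)+\tau_f(T_2)$ follows from Theorem~\ref{ThB} and the Milnor--Wood inequality $\rot(a_1)+\rot(a_2)\le\rot(a_1a_2)+1$.

For the entropy, we count Nielsen classes as in \cite{Iv}. Give the block $1^i2^j$ the cost $\kappa(i,j)=ir_1+jr_2+1$ in case (i), and $\kappa(i,j)=(i+j-1)r$ in case (ii). Let $\nu(q)$ be the number of concatenations of blocks with total cost at most $q$. Then $\limsup\frac1q\log\nu(q)$ is the number $h$ defined by $\sum_{i,j\ge1}e^{-h\kappa(i,j)}=1$. This is the stated value in both cases.

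Each of these $\nu(q)$ words gives a solution of $\tf^q(z)=T_wz$, and distinct words give distinct elements $T_w$. Their axes join $I'$ to $I$, so they all meet a fixed compact set. Since $\ell(T_w)=O(q)$, each conjugacy class of $\Gamma$ contains only $O(q)$ of these elements.

Finally, fix $\eps>0$ small. If two orbits in $S$ stay $\eps$-close from time $0$ to time $q$, then by uniform continuity so do suitable lifts. So solutions that belong to different conjugacy classes project to $(q+1,\eps)$-separated points. Hence $h_{top}(f)\ge h$.
\end{proof}

\section{Examples}\label{SecEx}

In this section we prove Theorem~\ref{ThC}. The configuration is embedded, so the geodesics form a graph with one vertex and two oriented edges $e_1,e_2$, which represent $T_1,T_2$. Going straight through the vertex at the end of $e_i$ leads into $e_{\sigma(i)}$. We write $\bar w$ for the word $w$ read backwards. The examples are point-pushing maps (compare \cite{Kr,Do}) with very thin supports.

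\begin{proposition}\label{PropEx}
Let $a_1,a_2\in\cH$ have positive rotation numbers. Let $Y_1,Y_2$ be disjoint periodic sets with $a_i(Y_i)=Y_{\sigma(i)}$. There is a smooth $f\in\Homeo_0(S)$ such that:
\begin{enumerate}
\item $\tau_f(U_i)\le\rot(a_{u_i})$ for $i=1,2$;
\item every noncontractible periodic orbit is freely homotopic to a word in $T_1,T_2$;
\item $\tau_f(T_w)\ge\rot(a_{\bar w})$ for every mixed word $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $y\in Y_i$, let a particle travel along $e_i$ at constant speed during the time interval $[y,a_i(y)]$. Since $a_i(Y_i)=Y_{\sigma(i)}$, these motions concatenate into finitely many trajectories that go straight through the vertex. The configuration of particles is $1$-periodic in time. Two particles never meet inside an edge, because $a_i$ is increasing. They never meet at the vertex, because $Y_1\cap Y_2=\emptyset$. So their mutual distances are bounded below.

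Let $\theta$ be arclength along the geodesics. Extend it to coordinates $(\theta,\xi)$, with $|\xi|\le\delta$, on an immersed thickening of the geodesics. We choose them so that the two branches overlap exactly in a square $J=[-\delta,\delta]^2$ centred at the vertex, where the roles of $\theta$ and $\xi$ are exchanged up to sign. The image is a surface $\Sigma$, made of $J$ and of two bands along $e_1$ and $e_2$. We are free to decrease $\delta$ by restriction.

Let $\theta_j(t)$ be the position of the $j$-th particle. For $\delta$ small, the boxes $\{|\theta-\theta_j(t)|\le\delta\}$ are embedded and pairwise disjoint in $S$ at all times. Let $\chi:\R\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ outside $(-1,1)$. Put
\[
V_t=\sum_j\chi\Big(\frac{\theta-\theta_j(t)}\delta\Big)\,\chi\Big(\frac\xi\delta\Big)\,\theta_j'(t)\,\partial_\theta .
\]
This vector field is smooth in space, and piecewise smooth and $1$-periodic in time. Let $f$ be its time-one map. The particles are trajectories of $V$, which gives point 1.

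Points outside $\Sigma$ do not move. In each band, trajectories move forward, and in $J$ they move forward along one branch or the other. So they leave $J$ only at the beginning of a band. Every trajectory therefore follows a directed path of the graph, which gives point 2.

Suppose that a trajectory leaves $J$ along $e_i$ at time $t$. It then lies in the box of a particle that is within $2\delta$ of the vertex, on the branch leading to $e_i$. This particle passes the vertex at a time $y\in Y_i$ with $|t-y|\le K\delta$, where $K$ does not depend on $\delta$. We call $y$ the \emph{departure date}.

Inside the box, the trajectory moves no faster than the particle. So, as long as it stays in the band, it is never more than $\delta$ ahead of the particle. It cannot enter $J$ again before time $a_i(y)-K\delta$. The next departure date $y'$ thus satisfies $y'\ge a_i(y)-2K\delta$. Both $y'$ and $a_i(y)$ lie in the periodic set $Y_1\cup Y_2$. If $\delta$ is small enough, it follows that
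\begin{equation}\label{EqDates}
y'\ge a_i(y).
\end{equation}

Now let $w$ be mixed and suppose that $\tf^q(z)=T_wz$. The trajectory of $z$ joins $T_w^-$ to $T_w^+$. By Lemma~\ref{LemPing}.4, it meets the image under $\Gamma_0$ of the axis of $U_1$ or $U_2$. So it lies in the component of the preimage of $\Sigma$ that contains these axes, whose stabiliser is $\Gamma_0$. During a period $q$ it follows a closed directed path $e_{i_1}\cdots e_{i_n}$, and $T_{i_1}\cdots T_{i_n}$ is conjugate to $T_w$ in the free group $\Gamma_0$. Hence $i_1\cdots i_n$ is a cyclic permutation of $w$. If $y$ is the first departure date, \eqref{EqDates} gives $a_{i_n}\circ\dots\circ a_{i_1}(y)\le y+q$. Therefore $\rot(a_{\bar w})\le q$.

By point 1 and Corollary~\ref{CorReal}, the equation $\tf^q(z)=T_w^pz$ has a solution whenever $q/p\ge\tau_f(T_w)$. The previous paragraph, applied to $w^p$, then gives $\rot(a_{\bar w})\le q/p$. This proves point 3.
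\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Theorems~\ref{ThA} and~\ref{ThB} give the upper bounds. The involution of $\cH$ that sends $a$ to $t\mapsto-a^{-1}(-t)$ reverses products and preserves rotation numbers. So $R_{\bar w}=R_w$ and $R^*_{\bar w}=R^*_w$. By continuity of the rotation number, it is enough to approximate each pair $(a_1,a_2)$ in the definition of $R_{\bar w}$ or $R^*_{\bar w}$ by pairs to which Proposition~\ref{PropEx} applies, without increasing $\rot(a_{u_i})$.

If $\rot(a)$ is irrational, then $\rot(a-\eps)<\rot(a)$ for all $\eps>0$ \cite[Proposition 11.1.9]{KH}. So there are arbitrarily small $\eps>0$ for which $\rot(a-\eps)$ is rational.

In the case of two geodesics, we use this to make $\rot(a_1)$ and $\rot(a_2)$ rational. Let $Y_i$ be the lift to $\R$ of a periodic orbit of $a_i$ on the circle. Conjugating $a_2$ by a small translation makes $Y_1$ and $Y_2$ disjoint.

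In the case of one geodesic, we decrease $a_2$ slightly to make $\rot(a_2a_1)$ rational. Let $Y_1$ be the lift of a periodic orbit of $a_2a_1$, and let $Y_2=a_1(Y_1)$. Replacing $a_1$ by $a_1+\eps$ and $a_2$ by $t\mapsto a_2(t-\eps)$ leaves $a_2a_1$ unchanged and translates $Y_2$. For small $\eps>0$ the two sets become disjoint.

In both cases the rotation numbers of $a_1$ and $a_2$ remain positive, so Proposition~\ref{PropEx} applies.
\end{proof}

\section{Non closed geodesics}

This last section proves Theorem~\ref{ThE}. It is independent of Sections~\ref{SecCont} to~\ref{SecEx}.

\subsection{Two crossing orbits}

\begin{proof}[Proof of Theorem~\ref{ThE}(i)]
We identify $\D$ with the closed unit disc of $\mathbb C$. Lift an isotopy from the identity to $f$, and extend it to $(\tf_t)_{t\in\R}$ by $\tf_{t+1}=\tf_t\circ\tf$. The paths $x_t=\tf_t(x)$ and $y_t=\tf_t(y)$ have the same limits as the orbits of $x$ and $y$.

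Choose disjoint closed neighbourhoods $B$ of $\alpha_2$ and $B'$ of $\beta_1$, each cut off by a Euclidean chord. Take them so small that the closure of $(x_t)$ avoids $B$ and the closure of $(y_t)$ avoids $B'$. Replacing $x$ and $y$ by iterates, we may assume that $x_t\in B'$ for $t\ge0$ and $y_t\in B$ for $t\le0$. Let $\lambda_n$ be the closed geodesic ray from $x_{-n}$ to $\alpha_1$, and $\mu_m$ the one from $y_m$ to $\beta_2$. For $n$ and $m$ large, $\lambda_n$ avoids $B$ and $\mu_m$ avoids $B'$. We claim that then
\begin{equation}\label{EqRays}
\tf^{n+m}(\lambda_n)\cap\mu_m\ne\emptyset .
\end{equation}

Suppose not. Let $F\subset\mathbb C^2$ be the set of pairs of distinct points of $\D$. The map
\[
(t,z,z')\longmapsto\big(\tf_t\tf^n(z),\ \tf_t\tf^{-m}(z')\big)
\]
sends the cube $[-n,m]\times\lambda_n\times\mu_m$ into $F$. It is constant on the edge where $(z,z')=(\alpha_1,\beta_2)$. So the following loop, which is the image of a loop of edges of the cube, is contractible in $F$.
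\begin{enumerate}
\item The first point stays at $\alpha_1$, while the second goes from $\beta_2$ to $y_{-n}$.
\item The first point runs along $\lambda_n$ to $x_{-n}$. Then the pair follows $(x_t,y_t)$ for $-n\le t\le0$.
\item The pair follows $(x_t,y_t)$ for $0\le t\le m$. Then the second point runs along $\mu_m$ to $\beta_2$.
\item The second point stays at $\beta_2$, while the first returns to $\alpha_1$.
\end{enumerate}
These four paths lie respectively in the convex subsets
\[
\{\alpha_1\}\times(\D\setminus\{\alpha_1\}),\quad(\D\setminus B)\times B,\quad B'\times(\D\setminus B'),\quad(\D\setminus\{\beta_2\})\times\{\beta_2\}
\]
of $F$. So do the four sides of the polygon with vertices $(\alpha_1,\beta_2)$, $(\alpha_1,\alpha_2)$, $(\beta_1,\alpha_2)$, $(\beta_1,\beta_2)$. This polygon is therefore contractible in $F$ too. But the map $(z,z')\mapsto z-z'$ sends it to the boundary of the parallelogram $[\alpha_1,\beta_1]-[\alpha_2,\beta_2]$. This parallelogram contains $0$ in its interior, since the two chords cross. This contradiction proves \eqref{EqRays}.

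Let $n\to+\infty$ along a sequence that realises $v^-(x)$, and take $m=\lfloor\sqrt n\rfloor$. By \eqref{EqRays}, we get points $z_n\in\lambda_n\cap\Hy$ with $z_n\to\alpha_1$ and $\tf^{n+m}(z_n)\to\beta_2$. The projection of $z_n$ on $(\alpha_1,\beta_1)$ lies between $\alpha_1$ and that of $x_{-n}$. The distance between the projections of $z_n$ on $(\alpha_1,\beta_1)$ and on $(\alpha_1,\beta_2)$ tends to $0$ \cite[Claim 4.4]{GM}. So a subsequence defines a rotation vector $(\alpha_1,\beta_2,v)$ with $v\ge v^-(x)$. Exchanging the roles of $n$ and $m$ gives one with $v\ge v^+(y)$. We conclude because $\rho(f)$ is star-shaped.
\end{proof}

\subsection{A counterexample}

We combine two heteroclinic orbits of the kind used in \cite[\S7.3]{GM}, arranged so that $v^-(x)=v^+(y)=0$.

\begin{proof}[Proof of Theorem~\ref{ThE}(ii)]
Let $c$ and $c'$ be disjoint simple closed geodesics whose union does not separate $S$. Take disjoint collars with Fermi coordinates $(\theta,\xi)$, where $\theta$ is arclength and $\xi$ is rescaled to $[-1,1]$.

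Let $\kappa(\xi)$ be smooth, positive for $0<|\xi|<1$, flat at $\pm1$, and equal to $\xi^4$ near $0$. Let $\omega_0,\omega_1$ be smooth and supported in $\{|\xi|<1/3\}$, with $\omega_0=\xi^2$ and $\omega_1=1$ near $0$. Let $\varphi$ be the time-one map of the vector field that equals
\[
\omega_0\,\partial_\theta+\kappa\,\partial_\xi\ \text{ on the collar of }c,\qquad
\omega_1\,\partial_\theta-\kappa\,\partial_\xi\ \text{ on the collar of }c',
\]
and vanishes elsewhere. The curve $c$ repels on the side $\xi>0$ and attracts on the side $\xi<0$. For $c'$ it is the opposite. Orbits spiral infinitely many times towards both curves, with asymptotic speed $0$ along $c$ and $1$ along $c'$.

Choose two thin rectangles $D_1,D_2$ that cross in a single square, located outside the collars. The rectangle $D_1$ goes from the side $\xi>0$ of $c$ to the side $\xi>0$ of $c'$. The rectangle $D_2$ goes from the side $\xi<0$ of $c'$ to the side $\xi<0$ of $c$. Each meets the collars only in its two ends, which are coordinate boxes bounded by $|\xi|=1/2$ and $|\xi|=1$.

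Choose interior points $p_i$ and $p_i'$ in the initial and final ends of $D_i$, such that $\varphi^{-1}(p_i)$ and $\varphi(p_i')$ lie in $\{|\xi|<1/2\}$. Let $h_i$ be the time-one map of a smooth flow supported in $D_i$, with $h_i(p_i)=p_i'$. Put $f=h_2\circ h_1\circ\varphi$.

The $f$-orbit of $p_1'$ spirals from $c$ to $c'$, and that of $p_2'$ spirals from $c'$ to $c$. Lift them through two overlapping lifts of $D_1$ and $D_2$. We get orbits going from $\alpha_1$ to $\beta_1$ and from $\alpha_2$ to $\beta_2$. These four points are endpoints of four distinct boundary lines of one component $\Omega$ of the preimage of $S\setminus(c\cup c')$. The lines alternate, because the rectangles cross once. So the geodesics $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ cross. Orbit segments that spend almost all their time near $c'$ show that $(\alpha_i,\beta_i,1)\in\rho(f)$ for $i=1,2$.

The geodesic $(\alpha_1,\beta_2)$ lies in the convex set $\Omega$, and its projection to $S$ spirals to $c$ at both ends. It therefore stays at positive distance from the preimage of $c'$. So the lifts of $c'$ have projections of uniformly bounded diameter on $(\alpha_1,\beta_2)$.

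Consider a trajectory of the isotopy obtained by concatenating the three flows. It cannot enter a repelling half of the inner collars $\{|\xi|\le1/3\}$, and it cannot leave an attracting half. So a segment of duration $n$ splits into at most three pieces, of the following types.
\begin{itemize}
\item A piece outside the inner collars. It is constant, or stays in a segment $\{\theta=\text{constant}\}$, or stays in the disc obtained by extending $D_1\cup D_2$ up to $|\xi|=1/3$. Its lifts have bounded diameter.
\item A piece in the inner collar of $c$. Its lifts have diameter $o(n)$, uniformly, because $\omega_0(0)=0$ and the time spent outside any given neighbourhood of $c$ is bounded.
\item A piece in the inner collar of $c'$. Each of its lifts stays close to one lift of $c'$, so its projection on $(\alpha_1,\beta_2)$ has bounded diameter.
\end{itemize}
Hence all orbit segments of length $n$ have displacement $o(n)$ along $(\alpha_1,\beta_2)$, uniformly. Thus $(\alpha_1,\beta_2,v)\notin\rho(f)$ for every $v>0$.
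\end{proof}

\end{document}
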